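\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\b{\mathrm{b}}
\def\ri{\mathrm{i}}
\def\e{\mathbf{e}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\ws}{s}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{center}
{\Large\bf Self-dual double elliptic systems\\[2mm] on the complex projective space}
\end{center}
\begin{center}
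Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We construct compact real forms of the $n$-particle double elliptic system, whose Hamiltonians
depend on a coupling $y$ and on two elliptic moduli, one for the positions and one for the momenta.
We first prove, for every $n$, the conjectured Poisson commutativity of the theta function
Hamiltonians of Braden, Marshakov, Mironov and Morozov. For $0<y<\pi/n$ and imaginary moduli
subject to one explicit inequality, we then show that these Hamiltonians define an integrable
system on $\CP^{n-1}$ with the Fubini--Study symplectic structure. The system has a global
action-angle map, and its dual is the same system with the two moduli interchanged. The
compactified elliptic and trigonometric Ruijsenaars--Schneider systems are its limits. Compact
self-dual forms are also obtained for generic couplings in the whole range $0<y<\pi$.
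\end{abstract}

\section{Introduction}
\label{sec:1}

Integrable many-body systems of Calogero--Ruijsenaars type are often arranged in a $3\times3$
table, according to whether the positions and the momenta enter through rational, trigonometric
or elliptic functions. Ruijsenaars's action-angle duality reflects this table in its diagonal
\cite{FGNR,RIMS95}. The systems that are trigonometric in the momenta are governed by the commuting
Ruijsenaars--Schneider (RS) Hamiltonians \cite{RuijCMP87}
\begin{equation}
\cS_l(x,\phi)=\sum_{\substack{J\subset\{1,\dots,n\}\\|J|=l}}\ \prod_{j\in J}e^{\ri\phi_j}
\prod_{j\in J,\,k\notin J}\sqrt{W(x_j-x_k)},\qquad
W(x)=\frac{\ws(x+y)\ws(x-y)}{\ws(x)^2}.
\label{RS}
\end{equation}
For real $x,\phi,y$ one obtains the III$_\b$ system by taking $\ws=\sin$, and the IV$_\b$ system by
taking for $\ws$ the odd Jacobi theta function with zero set $\pi(\Z+\tau'\Z)$, where
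$\tau'\in\ri\R_{>0}$.

In the center-of-mass frame we put $\xi_j=x_{j+1}-x_j$ and $\phi_j=\theta_{j-1}-\theta_j$, with
$x_{n+1}=x_1+\pi$ and $\theta_0=\theta_n=0$. If $0<y<\pi/n$, then $\xi$ is taken from the interior
$\cA_y^+$ of the simplex
\begin{equation}
\cA_y=\{\xi\in\R^n\mid\xi_j\geq y\ (j=1,\dots,n),\ \xi_1+\dots+\xi_n=\pi\}.
\label{simplex}
\end{equation}
Ruijsenaars \cite{RIMS95} completed the phase space $\cA_y^+\times\T^{n-1}$ by means of the embedding
\begin{equation}
(\xi,e^{\ri\theta})\mapsto\big[\sqrt{\xi_1-y}\,e^{\ri\theta_1}:\dots:
\sqrt{\xi_{n-1}-y}\,e^{\ri\theta_{n-1}}:\sqrt{\xi_n-y}\,\big]\in\CP^{n-1},
\label{embedding}
\end{equation}
which pulls the rescaled Fubini--Study form $(\pi-ny)\omega_{\rm FS}$ back to
$\sum_kd\theta_k\wedge d\xi_k$. He proved that the completed III$_\b$ system is self-dual. This
was later explained by quasi-Hamiltonian reduction \cite{FK}, which also gives compact forms for generic
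$0<y<\pi$ \cite{FKl}. Feh\'er and G\"orbe \cite{FG} extended the IV$_\b$ system to
$\CP^{n-1}$, for $0<y<\pi/n$ and for all other so-called type (i) couplings. Subsequent work has dealt with
quantization \cite{vDG,GH} and with the singular fibers occurring for the remaining couplings \cite{FD}.

The IV$_\b$ system lies off the diagonal of the table, and self-duality is lost in passing to it.
It is expected to be restored in the last corner, occupied by the \emph{double elliptic} system.
Braden, Marshakov, Mironov and Morozov \cite{BMMM,MM} proposed for this role the Hamiltonians
\begin{equation}
H_l=\frac{\vartheta_l}{\vartheta_0}\quad(l=1,\dots,n-1),\qquad
\vartheta_l=\sum_{\substack{m\in\Z^n\\m_1+\dots+m_n=l}}
\exp\big(\pi\ri\,m\cdot T^\circ(x)m+\ri\,m\cdot\phi\big).
\label{Dell}
\end{equation}
Here $T^\circ(x)$ comes from the period matrix of a Seiberg--Witten curve whose periods are the
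positions $x_j$. Braden and Hollowood \cite{BH} identified the relevant curves as curves of genus $n+1$
on an abelian surface, and related them to a Beauville--Mukai system. The Poisson commutativity of
the functions \eqref{Dell} was put forward as a conjecture. The literature known to us contains perturbative
evidence and a study of the three-particle case \cite{ABMMZ,AMMZ}, but no proof for general $n$.
(A different family of double elliptic Hamiltonians, with explicit coefficients, was introduced in
\cite{KS}.) Nor do we know of a real $n$-particle double elliptic system with complete
flows and a global duality map, that is, of a counterpart of Ruijsenaars's theorem at the top of the hierarchy.

The goal of this paper is to supply such a counterpart. In Section \ref{sec:2} we observe that the
$\vartheta_l$ are the coefficients of the curve that supports a Fourier--Mukai transform. Their
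involutivity (Theorem \ref{theor:2.3}) then follows quickly from Mukai's work \cite{Muk81,Muk84}. That
this transform relates different Lagrangian fibrations is familiar in algebraic geometry
\cite{Gul,Yos}, and the idea of realizing a double elliptic system by two such fibrations goes back to
\cite{FGNR}.

Our main results concern real forms. In Section \ref{sec:3} we single out a compact real phase
space by a positivity condition, and prove that the transform is regular on all of it and preserves the
condition (Theorem \ref{theor:3.6}). The condition is modelled on the definite line bundles of Fay
and Vinnikov \cite{Fay,Vin}. In Section \ref{sec:4} we take $0<y<\pi/n$ and show that the positions
fill precisely the simplex \eqref{simplex}, that the phase space is $\CP^{n-1}$ with the very embedding
\eqref{embedding}, and that the transform is a global action-angle map interchanging the two moduli.
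The Hamiltonians \eqref{RS} are recovered when one modulus tends to infinity. These statements are collected in
Theorem \ref{theor:4.4}. For general $y$ we prove compactness and self-duality, but do not determine the
phase space; this and other open questions are discussed in Section \ref{sec:5}. Two computations
with theta functions are placed in appendices.

\section{The double elliptic Hamiltonians and their involutivity}
\label{sec:2}

In this section the parameters are complex. We first define the ingredients of \eqref{Dell}, following
\cite{BH} in substance, and then interpret them in terms of sheaves.

Fix $n\geq2$, write $\eta=y/\pi$ and $\e(t)=e^{2\pi\ri t}$, and suppose that $\Im\tau>0$ and
$\Im\tau\,\Im\tau'>n(\Im\eta)^2$. Let $S=V/\Lambda$, where $V=\C^2$ and the lattice $\Lambda$ is
generated by
\begin{equation}
\lambda_1=(1,0),\quad\lambda_2=(\tau,\eta),\quad\lambda_3=(0,1),\quad\lambda_4=(n\eta,\tau').
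\end{equation}
The theta functions
\begin{equation}
\Theta_c(u)=\sum_{k,l\in\Z}c_l\,\e\Big(\frac{k^2\tau}{2}+kl\eta+\frac{l^2\tau'}{2n}+ku_1+lu_2\Big),
\qquad c_{l+n}=c_l,
\label{Theta}
\end{equation}
are the sections of an ample line bundle $\cL$ of type $(1,n)$ on $S$. Their zero divisors form a
linear system $|\cL|$ of dimension $n-1$, whose members have arithmetic genus $n+1$. We put $E_l=c_l/c_0$.
\emph{A hat will always indicate the interchange of $\tau$ and $\tau'$}, with $n$ and $\eta$ unchanged.

The periods of $du_1\wedge du_2$ on $H_2(S,\Z)$ are the integer combinations of
\begin{equation}
1,\quad\eta,\quad\tau,\quad\tau',\quad\tau\tau'-n\eta^2.
\label{periods}
\end{equation}
We call the parameters \emph{generic} if these five numbers are linearly independent over $\Q$. In that
case the N\'eron--Severi group is generated by $\cL$, so every curve in $|\cL|$ is integral
(reduced and irreducible). The same then holds for $|\hat\cL|$.

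Let $C_0$ be the curve with $c_0=1$ and $c_1=\dots=c_{n-1}=0$. Its equation is the Riemann theta function of the
principally polarized surface $S/\langle\lambda_3/n\rangle$. Thus $C_0$ is an $n$-fold unramified cover
of a theta divisor, and it is smooth whenever it is integral. Lifting the two handles of the theta divisor,
we obtain a symplectic basis $A_0,\dots,A_n,B_0,\dots,B_n$ of $H_1(C_0,\Z)$ whose image in $\Lambda$ is
\begin{equation}
A_j\mapsto\lambda_1,\quad B_j\mapsto\lambda_2\quad(j=1,\dots,n),\qquad
A_0\mapsto\lambda_3,\quad B_0\mapsto\lambda_4.
\label{basis}
\end{equation}
By deformation, such bases exist on every smooth $C\in|\cL|$, for all values of the parameters, and
\begin{equation}
[C]=n\,\lambda_1\wedge\lambda_2+\lambda_3\wedge\lambda_4\in H_2(S,\Z).
\label{class}
\end{equation}
In terms of the holomorphic differentials $\omega_0,\dots,\omega_n$ dual to the $A$-cycles we have
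$du_2=\omega_0$ and $du_1=\omega_1+\dots+\omega_n$. Hence the period matrix of $C$ is
\begin{equation}
\begin{pmatrix}\tau'&\eta\mathbf1^\top\\ \eta\mathbf1&T\end{pmatrix},\qquad
T\mathbf1=\tau\mathbf1,\qquad\mathbf1=(1,\dots,1)^\top\in\C^n,
\label{periodmatrix}
\end{equation}
and we set $T^\circ=T-(\tau/n)\mathbf1\mathbf1^\top$.

A variation $\delta c$ of the curve determines the holomorphic differential
$\psi=-\Theta_{\delta c}\,du_1/\partial_2\Theta_c$ on $C$, which is the variation of $u_2du_1$.
Being a Poincar\'e residue, $\psi$ has zero cup product with $H^1(S,\C)$. By Riemann's bilinear
relation and \eqref{basis} this says that
\begin{equation}
\oint_{A_0}\psi=\oint_{B_0}\psi=\sum_{j=1}^n\oint_{A_j}\psi=\sum_{j=1}^n\oint_{B_j}\psi=0.
\label{psi}
\end{equation}
The periods $a_j=\oint_{A_j}u_2du_1$ $(j=1,\dots,n)$ are defined up to additive constants. By \eqref{psi} their sum is
constant, their differences are local coordinates on $|\cL|$, and
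\begin{equation}
\oint_{B_j}\psi=\sum_{k=1}^nT_{jk}\,\delta a_k .
\label{Tda}
\end{equation}

\begin{definition}
\label{def:2.1}
The double elliptic system has the positions $x_j=\pi a_j$, the momenta $\phi_j$ subject to
$\phi_1+\dots+\phi_n=0$, the symplectic form $\omega=\sum_jd\phi_j\wedge dx_j$, and the Hamiltonians
\eqref{Dell} built from the above matrix $T^\circ$.
\end{definition}

For $w\in\C^2$ let $N_w$ be the flat line bundle on $S$ whose monodromies along
$\lambda_1,\dots,\lambda_4$ are $1,\e(w_2),1,\e(w_1)$. The map $w\mapsto N_w$ identifies $\hat S$ with the
dual abelian surface of $S$. In the resulting pairing of $\hat\Lambda$ with $\Lambda$ the non-zero values are
$(\hat\lambda_1,\lambda_4)=(\hat\lambda_3,\lambda_2)=1$ and
$(\hat\lambda_4,\lambda_1)=(\hat\lambda_2,\lambda_3)=-1$. The pairing changes sign if the roles of $S$ and
$\hat S$ are interchanged, so the two Poincar\'e bundles obtained in this way are inverse to each other.
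Therefore the associated Fourier--Mukai transforms $\Phi$ and $\hat\Phi$ are mutually inverse
equivalences of derived categories, up to a shift \cite{Muk81}.

Let $\cM$ be the moduli space of those torsion-free sheaves $F$ of rank one on integral curves
$C\in|\cL|$ that satisfy $\chi(F)=0$ and $\det\Phi(F)\cong\hat\cL^{-1}$. We shall use the following
standard facts.
\begin{itemize}
\item[(F1)] The Yoneda product $\Ext^1(F,F)\times\Ext^1(F,F)\to\Ext^2(F,F)\cong\C$ defines a holomorphic
symplectic form on the moduli space of simple sheaves on $S$ \cite{Muk84}, and $\cM$ is a symplectic
submanifold of dimension $2(n-1)$ \cite{Yos}. The map from $\cM$ to the set of integral curves is proper
and Lagrangian. Over a smooth curve, the form pairs variations $\psi\in H^0(K_C)$ of the curve with
variations in $H^1(\cO_C)$ of the line bundle by Serre duality \cite{Bea,DM}.
\item[(F2)] Suppose that $H^0(F\otimes N_w)=0$ for some $w$. Then $\Phi(F)$ is, up to a shift, the
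cokernel $R(F)$ of an injective map between vector bundles of equal rank, and $\chi(R(F))=0$. The
determinant of this map defines the \emph{dual curve}
$\{w\in\hat S\mid H^0(F\otimes N_w)\neq0\}$. The transform interchanges translations with tensoring by
flat line bundles, and it commutes with the duality $F\mapsto F^D=\mathcal{H}om(F,K_C)$ up to pull-back by
$-1$ \cite{Muk81}. Here $K_C$ denotes the dualizing sheaf.
\end{itemize}
It follows that $R$ is a biholomorphic map, with inverse $\hat R$, between the open subsets of $\cM$ and
$\hat\cM$ on which the dual curve exists and is integral. Both $R$ and $F\mapsto F^D$ respect Yoneda products
up to order, so they multiply the symplectic form by a function. This function is a constant, because
the forms are closed and the ambient moduli spaces have dimension $2n+2>2$.

\begin{proposition}
\label{prop:2.2}
The part of $\cM$ lying over the smooth curves has $(x,\phi)$ as local coordinates, and a constant multiple
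of its symplectic form equals $\omega$. The dual curve of the sheaf with coordinates $(x,\phi)$ is
$\hat\Theta_{\hat c}=0$ with $\hat c_l=\vartheta_l(x,\phi)$.
\end{proposition}
\begin{proof}
Let $\vartheta(z)$, $z\in\C^{n+1}$, be the Riemann theta function of \eqref{periodmatrix}, and let $L_0$ be
the theta characteristic determined by the basis \eqref{basis}. Write $L_z$ for the twist of $L_0$ by the flat
bundle with monodromy $1$ along $A_j$ and $\e(z_j)$ along $B_j$. By Riemann's theorem, the divisor of those
$z$ for which $L_z$ has a section is $\vartheta(z)=0$. Tensoring by $N_w$ adds $(w_1,w_2\mathbf1)$ to $z$.
If $m\in\Z^n$ has sum $l$, then $m\cdot Tm=m\cdot T^\circ m+l^2\tau/n$. Collecting the terms of the theta
series according to $l$, we find
\begin{equation}
\vartheta\Big(w_1,\,w_2\mathbf1+\frac{\phi}{2\pi}\Big)
=\sum_{k,l\in\Z}\vartheta_l\;\e\Big(\frac{k^2\tau'}{2}+kl\eta+\frac{l^2\tau}{2n}+kw_1+lw_2\Big).
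\label{splitting}
\end{equation}
Since $\vartheta_{l+n}=\vartheta_l$, the right-hand side is \eqref{Theta} with $\tau$ and $\tau'$ interchanged.
The translations preserving $\hat\cL$ are generated by $w=\hat\lambda_3/n$ and $w=\hat\lambda_4/n$, and modulo
the periods \eqref{periodmatrix} both can be absorbed into $\phi$. Hence the fiber of $\cM$ over $C$ consists
precisely of the bundles $L_{(0,\phi/2\pi)}$, and their dual curves are as claimed.

By (F1), the flows of the position differences are translations of $\phi$, with the velocities prescribed by
$\omega$ up to a common constant. The section $\phi=0$ is Lagrangian. Indeed, it is fixed by $F\mapsto F^D$, which acts
as $(x,\phi)\mapsto(x,-\phi)$ and therefore reverses the symplectic form. These two properties determine the form.
\end{proof}

From now on the symplectic form of $\cM$ is normalized to be $\omega$. Proposition \ref{prop:2.2} and its
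hatted version give the duality relations
\begin{equation}
H_l=\hat E_l\circ R,\qquad E_l=\hat H_l\circ R\qquad(l=1,\dots,n-1).
\label{duality}
\end{equation}

\begin{theorem}
\label{theor:2.3}
For every $n$ and all values of $\tau,\tau',y$, the double elliptic Hamiltonians $H_1,\dots,H_{n-1}$ Poisson
commute. They are functionally independent if the parameters are generic.
\end{theorem}
\begin{proof}
For generic parameters $R$ is defined on a dense open set, and it is symplectic up to a constant factor. The
$\hat E_l$ are independent functions of the positions $\hat x$ alone. Thus both claims follow from
\eqref{duality}. The brackets $\{H_l,H_{l'}\}$ depend continuously on the parameters, so they always vanish.
\end{proof}

\section{Compact real forms and their self-duality}
\label{sec:3}

On $\cM$ the Hamiltonians have poles and $R$ is only a birational map. In this section we find a compact real
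submanifold on which neither difficulty occurs.

Let $\varepsilon$ denote the fractional part of $n\eta$. We henceforth assume that
\begin{equation}
\tau,\tau'\in\ri\R_{>0},\qquad0<\eta<1,\qquad0<\varepsilon(1-\varepsilon)<n|\tau\tau'|.
\label{range}
\end{equation}
The antiholomorphic involution $\sigma(u_1,u_2)=(-\bar u_1,\bar u_2)$ has the eigenspaces
$V_+=\ri\R\times\R$ and $V_-=\R\times\ri\R$. They contain the lattices
$\Lambda_+=\langle\lambda_2,\lambda_3\rangle$ and $\Lambda_-=\langle\lambda_1,\lambda_4\rangle$, respectively, so
$\sigma$ acts on $S$. The real ($\sigma$-invariant) curves in $|\cL|$ are those with $c_{-l}=\bar c_l$. We say
that a point of $S$ lies \emph{over} its component in $V_-/\Lambda_-$. Thus the real points of $S$ are those over
$\frac12\Lambda_-$.

The lattice $\Lambda_-$ is generated by the vectors
\begin{equation}
f_1=(1,0),\qquad f_2=(\varepsilon-1,\tau'),\qquad f_3=(-\varepsilon,-\tau'),
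\end{equation}
whose sum is zero. Let $\Omega\subset V_-$ be the open hexagon with vertices $\pm f_i/2$, and let $\Delta$ be the
closed triangle with vertices
\begin{equation}
v_1=\tfrac12f_1,\qquad v_2=\tfrac12(f_1-f_3),\qquad v_3=-\tfrac12f_3.
\end{equation}
The complement of $\Omega$ in the torus $V_-/\Lambda_-$ is the union of $\Delta$ and $-\Delta$. The two
triangles meet only at their vertices, where they form opposite angles. Let $h_1,h_2,h_3$ be the barycentric
coordinates on $\Delta$, regarded as functions on $V$, and choose complex affine functions $z_i$ with
$\Im z_i=h_i$. Their differentials are real on $V_+$.

\begin{definition}
\label{def:3.1}
A real curve is \emph{hyperbolic} if none of its points lies over $\Omega$.
\end{definition}

The name is borrowed from the plane curves that admit definite determinantal representations \cite{HV,Vin}.
By Hurwitz's theorem the hyperbolic curves form a compact subset of $|\cL|$. It contains $C_0$, as is
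shown in Appendix \ref{sec:A}. A hyperbolic curve has $c_0\neq0$, since $c_0$ is a positive multiple of the mean
of the nowhere vanishing real function $\Theta_c(0,u_2)$, $u_2\in\R$.

\begin{lemma}
\label{lem:3.2}
Let $C$ be hyperbolic and $\{i,j,k\}=\{1,2,3\}$. Center the coordinates $z_j,z_k$ at a point of $C$ over $v_i$.
Then each branch of $C$ at this point is either a coordinate axis or a real graph $z_k=\kappa z_j+O(z_j^2)$
with $\kappa>0$. A point over an open side of $\Delta$ can only belong to a component on which one of the
$dz_i$ vanishes. If $C$ is integral, then neither axes nor points over open sides occur.
\end{lemma}
\begin{proof}
Near the given point we have $\Im z_j\,\Im z_k\geq0$ on $C$. On a branch that is not an axis, the two harmonic
functions $\Im z_j$ and $\Im z_k$ therefore have the same zeros and signs. Parametrize the branch by $z_j=t^e$.
Then $z_k(t)$ is real on the $2e$ rays where $t^e$ is real, and by reflection it is a function of $t^e$. Hence
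$e=1$ and $\kappa>0$. Over an open side some $h_i$ attains its minimum, so it is constant on the branch. Finally,
no $dz_i$ vanishes identically on an integral ample curve.
\end{proof}

Let $C^+$ be the part of the normalization of $C$ that lies over $\Delta$. By the lemma, $C^+$ is a compact
bordered surface and the normalization is its double. Its oriented boundary is
$\partial_1\cup\partial_2\cup\partial_3$, where $\partial_i$ lies over $v_i$, and
\begin{equation}
dz_j\geq0\quad\text{along}\ \partial_i\quad(j\neq i).
\label{monotone}
\end{equation}
In the rest of this section we impose the condition
\begin{equation}
\text{all hyperbolic curves in $|\cL|$ and in $|\hat\cL|$ are integral.}
\label{Int}
\end{equation}
It holds for generic parameters. We shall see in Lemma \ref{lem:4.1} that it always holds if $y<\pi/n$.

Let $\sigma^*$ denote the conjugate pull-back of sheaves, and put $\iota(F)=\sigma^*F^D$. From the monodromies one
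reads off that $\sigma^*N_w^{-1}=N_{\hat\sigma(w)}$. By (F2), $\iota$ is therefore an antiholomorphic involution of
$\cM$, and $R\circ\iota=\hat\iota\circ R$. The argument after (F2) shows that $\iota^*\omega$ is a constant multiple
of $\bar\omega$. Thus the fixed point set $\cM^\iota$ is a real-analytic manifold of dimension $2(n-1)$, on which a
constant multiple of $\omega$ is a real symplectic form. Sheaves on smooth curves are dense in $\cM^\iota$, since a
proper analytic subset of $\cM$ contains no open piece of it.

For $F\in\cM^\iota$ the isomorphism $F\cong\sigma^*F^D$ amounts to a non-degenerate sesquilinear pairing
\begin{equation}
\langle\ ,\ \rangle\colon F(U)\times F(\sigma U)\to K_C(U),\qquad U\subset C\ \text{open}.
\end{equation}
As $F$ is simple, the pairing can be made Hermitian, and it is then unique up to a real factor. Along the smooth
real points of $C$ the differential $\langle s,s\rangle$ is real.

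\begin{definition}
\label{def:3.3}
An $\iota$-invariant sheaf on a hyperbolic curve is \emph{definite} if its pairing can be so chosen that
$\langle s,s\rangle\geq0$ along the oriented boundary of $C^+$ for all local sections $s$. The
\emph{real phase space} $P$ is the set of definite sheaves in $\cM^\iota$.
\end{definition}

For a smooth curve that is the double of $C^+$ we need one more known fact \cite[Chapter VI]{Fay}, \cite{Vin}.
\begin{itemize}
\item[(F3)] The line bundles $L$ with $L\otimes\sigma^*L\cong K_C$ form a disjoint union of real tori, each
having the genus of $C$ as its dimension. There is one torus for each choice of the signs of $\langle s,s\rangle$ on the
ovals, taken up to an overall sign. The definite torus is the only one that contains no bundle with a non-zero section.
\end{itemize}

\begin{proposition}
\label{prop:3.4}
The set $P$ is compact and open in $\cM^\iota$.
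\end{proposition}
\begin{proof}
Let $F_0\in\cM^\iota$ have hyperbolic support $C$, and let $F_\nu\in\cM^\iota$ be the nearby sheaves, with supports
$C_\nu$ and with pairings chosen continuously in $\nu$. At a real point of $C$ write $(z,z')$ for the centered
coordinates of Lemma \ref{lem:3.2}. Take a small bidisc $U=D\times D'$ such that $C\cap U$ is finite over $D$ and
meets $z=0$ only at the center. The direct image of $F_\nu|_U$ is a vector bundle on $D$, on which multiplication
by $z'$ acts as an endomorphism $Z_\nu(z)$. By duality for finite maps, the sum of
$\langle s,s'\rangle/dz$ over the sheets is a non-degenerate form on this bundle. For real $z$ the form is Hermitian and
$Z_\nu(z)$ is self-adjoint. Because of non-degeneracy, the signature depends neither on $z$ nor on $\nu$.

If $C_\nu$ is hyperbolic, then all sheets over a real $z$ are real by Lemma \ref{lem:3.2}. In view of
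\eqref{monotone}, the sign condition of Definition \ref{def:3.3} then holds in $U$ if and only if the above form is
positive definite. Finitely many bidiscs cover the real points of all $C_\nu$. Hence definiteness is a locally
constant property of sheaves with hyperbolic support. These sheaves form a compact set by \eqref{Int} and (F1), so $P$ is compact.

It remains to show that $C_\nu$ is hyperbolic if $F_0$ is definite. By the Gram--Schmidt process we may use holomorphic
frames that are orthonormal for real $z$, so that $Z_\nu(z)^*=Z_\nu(\bar z)$. The eigenvalues of $Z_0(z)$ are the
branches $\kappa z+O(z^2)$. Therefore $Z_0(0)=0$ and $Z_0'(0)$ is positive definite. As $z\to0$ and $F_\nu\to F_0$,
\begin{equation}
\frac{1}{2\ri}\big(Z_\nu(z)-Z_\nu(z)^*\big)=\Im z\,\big(Z_0'(0)+o(1)\big).
\end{equation}
After shrinking $U$, it follows that $\Im z'$ has the sign of $\Im z$ on $C_\nu\cap U$. Thus this set has no point over
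$\Omega$. Away from its real points $C$ does not even meet the set over the closure of $\Omega$, so the same is
true of $C_\nu$ outside the bidiscs.
\end{proof}

The same argument shows that among smooth real curves hyperbolicity is an open as well as a closed condition,
also when the parameters vary in \eqref{range}. The next statement is the key to global duality.

\begin{proposition}
\label{prop:3.5}
If $F$ is definite and $w$ lies over $\hat\Omega$, then $H^0(F\otimes N_w)=0$. In other words, the dual curve of a
definite sheaf exists and is hyperbolic.
\end{proposition}
\begin{proof}
Multiplying the monodromy of $N_w$ by the exponential of a linear form, we represent $N_w$ by the character $\chi$ that
is trivial on $\Lambda_+$ and has
\begin{equation}
\chi(\lambda_1)=\e(-w_2/\tau),\qquad\chi(\lambda_4)=\e(w_1-n\eta w_2/\tau).
\end{equation}
The arguments of $\chi(f_1),\chi(f_2),\chi(f_3)$ are real linear functions of $w$. They vanish on $\hat V_+$, and at
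$w=\hat f_1,\hat f_2,\hat f_3$ they take the values
\begin{equation}
2\pi(0,1,-1),\qquad2\pi(-1,0,1),\qquad2\pi(1,-1,0).
\end{equation}
For $w$ over $\hat\Omega$ they therefore belong to $(-\pi,\pi)$. Since $2(v_i-v_j)=\pm f_k$, the three numbers
$\chi(-2v_i)$ lie in a common open half-plane bounded by a line through $0$.

Suppose that $s$ is a non-zero section of $F\otimes N_w$. We regard it as a section of the pull-back of $F$ to
$V/\Lambda_+$ that satisfies $s(u+\lambda)=\chi(\lambda)s(u)$. Let $s_\pm$ be its restrictions to neighborhoods of the parts over
$\pm\Delta$. Then $\alpha=\langle s_+,s_-\rangle$ is a meromorphic differential on $C^+$, and near $\partial_i$ it equals
$\overline{\chi(-2v_i)}\,\langle s_+,s_+\rangle$. It has no pole on the boundary. Indeed, for real $z$ the values of
$\langle s_+,s_+\rangle/dz$ on the sheets are non-negative and have a bounded sum. At a non-real singular point the
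residues of $\alpha$ on the branches add up to zero, because $\alpha$ is a section of the dualizing sheaf. The
residue theorem now gives
\begin{equation}
\sum_{i=1}^3\overline{\chi(-2v_i)}\int_{\partial_i}\langle s_+,s_+\rangle=0.
\end{equation}
The integrals are non-negative and not all zero, which contradicts the half-plane property.
\end{proof}

\begin{theorem}
\label{theor:3.6}
Assume \eqref{range} and \eqref{Int}. Then $P$ is a non-empty compact real-analytic symplectic manifold of dimension
$2(n-1)$. The Hamiltonians $H_l$ are real-analytic on all of $P$ and satisfy $\bar H_l=H_{n-l}$. Their real and
imaginary parts generate a Liouville integrable system. The transform $R$ restricts to a real-analytic diffeomorphism
$P\to\hat P$ with inverse $\hat R$. It is symplectic up to a constant factor, and the duality relations
\eqref{duality} hold everywhere on $P$.
\end{theorem}
\begin{proof}
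By (F3), every smooth hyperbolic curve carries a definite line bundle. The proof of Proposition \ref{prop:3.5} did not use the
condition on $\det\Phi(F)$, so the dual curve of this bundle is hyperbolic. By Lemma \ref{lem:A.2}, it can be moved into
$|\hat\cL|$ by tensoring with some $N_w$, $w\in\hat V_+$, and this preserves definiteness. Hence $P$ has points over every smooth
hyperbolic curve, in particular over $C_0$.

By Proposition \ref{prop:3.5} and \eqref{Int}, $R$ is biholomorphic near $P$. Thus Proposition \ref{prop:3.4} shows that $R(P)$ is open and
compact in $\hat\cM^{\hat\iota}$. Take a point of $R(P)$ with smooth support $\hat C$, and let $Y$ be its connected component in the
fiber of $\hat\cM^{\hat\iota}$ over $\hat C$. This is a torus of dimension $n-1$ contained in $R(P)$. For each $G\in Y$ the dual
curve of $G$ is the support of $\hat R(G)\in P$, so it is hyperbolic. In particular,
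\begin{equation}
H^0(G\otimes\hat N_u)=0\qquad\text{for all}\ G\in Y,\ u\in V_+.
\end{equation}
By the proof of Proposition \ref{prop:2.2}, the fiber of $\hat\cM$ and the twists by $\hat N_u$ span complementary directions in the
Jacobian of $\hat C$. Hence the bundles $G\otimes\hat N_u$ fill one of the $(n+1)$-dimensional tori in (F3), which must be the definite one.
Therefore $Y\subset\hat P$. By density and compactness we obtain $R(P)\subset\hat P$, and by symmetry $R(P)=\hat P$.

The $\hat E_l$ are finite on hyperbolic curves and obey $\overline{\hat E_l}=\hat E_{n-l}$. They are in involution, and they are
independent over the smooth curves. The assertions about the $H_l$ thus follow from \eqref{duality}.
\end{proof}

\section{The double elliptic system on $\CP^{n-1}$}
\label{sec:4}

In this section we determine the phase space and the range of the positions for Ruijsenaars's couplings.
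Condition \eqref{range} now reads
\begin{equation}
\tau,\tau'\in\ri\R_{>0},\qquad0<y<\frac\pi n,\qquad|\tau\tau'|>\eta(1-n\eta).
\label{range2}
\end{equation}
The last inequality holds for all such $y$ if $|\tau\tau'|>1/(4n)$. Up to a common positive factor and additive constants,
\begin{equation}
z_1=-u_2,\qquad z_2=(1-n\eta)u_2+\tau'u_1,\qquad z_3=n\eta u_2-\tau'u_1.
\end{equation}
Consequently, the signs of $(dz_1,dz_2,dz_3)$ are
\begin{equation}
(-,-,+)\ \text{on}\ \lambda_2,\qquad(-,+,+)\ \text{on}\ \lambda_3.
\label{signs}
\end{equation}
On the plane $v_3+V_+$ we use the coordinates $(t,r)\mapsto v_3+(\ri t,r+\frac12)$.

\begin{lemma}
\label{lem:4.1}
Under \eqref{range2} every hyperbolic curve $C$ is integral, and $\partial_1$, $\partial_2$ are single ovals. The part of $C$
over $v_3$ lifts to the union of the graphs of continuous functions $r_j(t)$, $j\in\Z$, called strands, with
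\begin{equation}
r_j\leq r_{j+1},\qquad r_{j+n}=r_j+1,\qquad r_j(t+|\tau|)=r_j(t)+\eta.
\label{strands}
\end{equation}
Every singular point of $C$ is an ordinary node at which two consecutive strands $r_j,r_{j+1}$ meet. There is at most one
node for each $j\bmod n$, and there are at most $n-1$ nodes in all.
\end{lemma}
\begin{proof}
Let $\gamma_i\in\Lambda_+$ be the class of $\partial_i$, counted with the multiplicities of the components of $C$. Clearly
$\gamma_1+\gamma_2+\gamma_3=0$. Let $\alpha$ and $\beta$ be real linear functions on $V$ that vanish on $V_-$ and on $V_+$,
respectively. By Stokes's theorem,
\begin{equation}
\int_Cd\beta\wedge d\alpha=2\int_{C^+}d\beta\wedge d\alpha=\sum_{i=1}^3\beta(2v_i)\,\alpha(\gamma_i).
\end{equation}
Here $2v_1=\lambda_1$, $2v_2=\lambda_1+\lambda_4$ and $2v_3=\lambda_4$. Comparison with \eqref{class} yields
\begin{equation}
\gamma_1=\lambda_3,\qquad\gamma_2=n\lambda_2-\lambda_3,\qquad\gamma_3=-n\lambda_2.
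\label{gammas}
\end{equation}
By \eqref{monotone} and \eqref{signs}, the straight loops of direction $\lambda_2$ cross $\partial_1$ transversally and always with
the same sign. The same is true for $\partial_2$. By \eqref{gammas} they cross exactly once. Thus $\partial_1$ and
$\partial_2$ are single ovals of multiplicity one.

By the maximum principle, each component of $C^+$ has boundary over at least two vertices. If $C$ were not integral, the
component containing $\partial_1$ would therefore not contain $\partial_2$. On that component $h_2$ would vanish identically, which
contradicts $dz_2(\gamma_1)>0$.

In the same way, the loops of direction $\lambda_3$ are transversal to $\partial_2$ and $\partial_3$, and they cross $\partial_3$ exactly $n$
times. Ordering the crossings gives the strands. The last relation in \eqref{strands} follows from $\gamma_3=-n\lambda_2$.

Let $d_p$ be the delta invariant of a singular point $p$, and put $d=\sum_pd_p$. The ovals of $\partial_3$ correspond to the cycles
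of the permutation of $\Z_n$ obtained by following the analytic branches through one period. A point $p$ over $v_3$ with $b_p$ branches
contributes at most $b_p-1$ transpositions to this permutation, whereas $d_p\geq b_p(b_p-1)/2$. Thus the normalization has at least
$2+n-d$ ovals. Its genus is $n+1-d$, so by Harnack's inequality it has no more. Equality forces every singular point to
lie over $v_3$ and to have $b_p=2$, $d_p=1$. It also forces the $d$ transpositions $(j,j+1)$ to be the edges of a forest.
This proves the last claims.
\end{proof}

In particular \eqref{Int} holds, and Theorem \ref{theor:3.6} applies to all parameters \eqref{range2}.

If $C$ is smooth, then the strands give $n$ ovals $B_1,\dots,B_n$, which we orient along $\lambda_2$, and $C^+$ is a sphere with $n+2$ holes.
Let $A_j$ be the double of an arc in $C^+$ from $B_j$ to $\partial_2$. Its homology class does not depend on the arc. Let $A_0=\partial_1$, and
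let $B_0$ be the double of an arc from $\partial_1$ to $\partial_2$. These cycles satisfy \eqref{basis}. Their only non-zero intersection
numbers are $A_j\cdot B_j=\pm1$, and all signs are positive by \eqref{class}. From now on we use this basis.

By \eqref{psi}, the mean of $r_1+\dots+r_n$ over $0\leq t\leq|\tau|$ is locally constant on $P$. A shift of the labels changes it by $1$.
We can therefore label the strands consistently on all of $P$ by requiring this mean to lie in $[0,1)$.

\begin{lemma}
\label{lem:4.2}
For a smooth hyperbolic curve, $T$ is purely imaginary and the fiber of $P$ is the torus $\T^{n-1}$ of real momenta $\phi$.
The forms $dx_j$ are real on $P$, and they extend to closed real-analytic $1$-forms on all of $P$.
\end{lemma}
\begin{proof}
The involution $\sigma$ reverses $A_1,\dots,A_n,B_0$ and fixes $B_1,\dots,B_n,A_0$. Hence $T$ is imaginary. For real variations of $C$ we have
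$\sigma^*\bar\psi=-\psi$, so the $\delta a_j$ are real. On the bundles $L_z$, the linear part of $\iota$ is
$z\mapsto(-\bar z_0,\bar z_1,\dots,\bar z_n)$. Both $\iota$ and this linear map preserve the theta divisor, so they coincide.
Poisson summation in the index conjugate to $z_0$ turns $\vartheta(z)$, for $z\in\ri\R\times\R^n$, into a positive multiple of a Fourier
series with real centered Gaussian coefficients. Such a series is positive, again by Poisson summation. Thus $\ri\R\times\R^n$ gives the
definite torus in (F3). By the proof of Proposition \ref{prop:2.2}, its intersection with $\cM$ consists of the real $\phi$ with zero sum,
taken modulo $2\pi\Z^n$.

On a nodal hyperbolic curve $C^+$ is still connected, so the cycles $A_j$ can be drawn in the smooth locus. The periods $a_j$ are therefore
analytic near such a curve.
\end{proof}

\begin{proposition}
\label{prop:4.3}
The manifold $P$ is connected. The forms $d(x_{j+1}-x_j)$, $j\in\Z_n$, have primitives $\xi_j$ that make up the moment map of an
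effective Hamiltonian action of $\T^{n-1}$ with moment polytope $\cA_y$. The smooth curves correspond to $\cA_y^+$.
\end{proposition}
\begin{proof}
Over the smooth curves $\omega=\sum_kd\theta_k\wedge d(x_{k+1}-x_k)$. By Lemma \ref{lem:4.2} and density, the given forms generate a
symplectic $\T^{n-1}$-action on $P$. It preserves the support, and it is simply transitive on the fibers over smooth curves.

Let $P'$ be a connected component of $P$. Since the principal orbits are Lagrangian, a theorem of Duistermaat and Pelayo \cite{DP} applies.
It says that the orbit space, with the affine structure given by the local Hamiltonians, is the product of a compact convex polytope and a flat
torus, and that the action is Hamiltonian if the torus is a point. Some curve occurring in $P'$ is singular. Otherwise the curves occurring
in $P'$ would form an open and closed set of real curves, whereas not all real curves are hyperbolic.

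Near a node between $r_j$ and $r_{j+1}$ the nearby real curves have the form
\begin{equation}
\big(r-r_*(t)\big)^2=q(t)^2\big((t-t_*)^2+\rho\big),\qquad q>0,
\end{equation}
with $r_*,q,t_*,\rho$ depending analytically on the curve. Hyperbolicity requires $\rho\geq0$. The vanishing cycle is the double of an arc from
$B_{j+1}$ to $B_j$, so its class is $A_{j+1}-A_j$. Let $I_j$ be the period of $\pi u_2du_1$ along it. Then $dI_j=d(x_{j+1}-x_j)$, and direct
integration gives $I_j=\pi^2q(t_*)\rho\,(1+O(\rho))$. Thus $I_j\geq0$ on $P'$ near the given point, and the node persists precisely where $I_j=0$.

It follows that the singular curves make up the boundary of the orbit space, and that each facet has one of the $d(x_{j+1}-x_j)$ as its inward
normal. The inward normals of a compact polytope obey a linear relation with positive coefficients. The only relation among these $n$ forms is
that their sum is zero, so all of them occur. Hence the action on $P'$ is Hamiltonian, and its polytope is a simplex
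\begin{equation}
I_j\geq0\quad(j\in\Z_n),\qquad I_1+\dots+I_n=M.
\end{equation}

Next we prove connectedness. Tensoring by $\hat N_u$ with $u=\lambda_3/n$ preserves the fibers of $\hat P$. These are connected over smooth
curves, so it preserves the component $R(P')$. By (F2), translation by $\lambda_3/n$ then preserves $P'$. It permutes the orbits, and by
Brouwer's theorem it fixes a point of the simplex. The corresponding curve is invariant under the translation, so only one of
$c_0,\dots,c_{n-1}$ is non-zero. Since $c_0\neq0$, the curve is $C_0$. Every component thus contains the connected fiber over $C_0$, and $P'=P$.

It remains to compute $M$. Transport the $n$ vanishing cycles to $C_0$ along paths of smooth hyperbolic curves. Each of them bounds a disc in $S$,
and their sum bounds a chain in $C_0$, on which $du_1\wedge du_2$ vanishes. Therefore $M/\pi$ is the period of $du_2\wedge du_1$ over an integral
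$2$-cycle of $S$. The paths and the cycle persist under small changes of the parameters, and the domain \eqref{range2} is connected. Taking real parts in
\eqref{periods}, we get
\begin{equation}
M/\pi=k_0+k_1\eta+k_2(\tau\tau'-n\eta^2)
\end{equation}
throughout this domain, with fixed integers $k_i$. According to Lemma \ref{lem:B.1}, $M\to\pi-ny$ as $|\tau|\to\infty$. Hence $k_2=0$ and
$M=\pi-ny$. The functions $\xi_j=I_j+y$ have the required properties.
\end{proof}

The fibers of a toric moment map are single orbits. Hence the hyperbolic curve is a function of $\xi\in\cA_y$, and $\cA_y^+$ parametrizes the smooth
hyperbolic curves bijectively. In this way $T^\circ$ becomes a real-analytic function on $\cA_y^+$, the $E_l$ become functions on $\cA_y$, and
\eqref{Dell} defines functions on the local phase space $\cA_y^+\times\T^{n-1}$ of the RS systems. We can now state our main result.

\begin{theorem}
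\label{theor:4.4}
For every $n\geq2$ and all parameters subject to \eqref{range2}, the following statements hold.
\begin{itemize}
\item[\rm(a)] Via the embedding \eqref{embedding}, the double elliptic Hamiltonians \eqref{Dell} extend to smooth functions on
$(\CP^{n-1},(\pi-ny)\omega_{\rm FS})$. Their real and imaginary parts generate a Liouville integrable system.
\item[\rm(b)] The system is self-dual up to the interchange of $\tau$ and $\tau'$. Namely, there is a diffeomorphism $R$ of $\CP^{n-1}$ that
preserves the symplectic form up to sign, has $\hat R$ as its inverse, and satisfies
\begin{equation}
H_l=\hat E_l(\xi\circ R),\qquad\hat H_l\circ R=E_l(\xi)\qquad(l=1,\dots,n-1).
\end{equation}
Thus the $\xi_j\circ R$ are globally smooth action variables of the system, ranging over $\cA_y$, and $R$ carries its positions into the action
variables of the hatted system.
\item[\rm(c)] For fixed $\tau'$ and $y$, the IV$_\b$ Hamiltonians \eqref{RS} are recovered as
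\begin{equation}
\lim_{|\tau|\to\infty}e^{\pi|\tau|l(n-l)/n}H_l=\cS_l\qquad(l=1,\dots,n-1),
\label{limit}
\end{equation}
locally uniformly on $\cA_y^+\times\T^{n-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:4.3} and Delzant's theorem \cite{Del}, $P$ is equivariantly symplectomorphic to $\CP^{n-1}$ with the stated form. We
must arrange that the section $\phi=0$ goes to $\theta=0$. The involution $F\mapsto F^D$ of $P$ fixes this section, preserves $\xi$ and inverts
the torus action. Its composite with the complex conjugation of $\CP^{n-1}$ is equivariant and preserves every orbit. By \cite{HS}, such a diffeomorphism
is the action of a smooth invariant torus-valued function. Since $\CP^{n-1}$ is simply connected, this function has a smooth square root. We correct the
identification by this square root, after which the involution becomes complex conjugation. A constant torus element then moves the section to $\theta=0$.
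The resulting diffeomorphism $P\to\CP^{n-1}$ extends \eqref{embedding}, and so it is symplectic.

Statements (a) and (b) now follow from Theorem \ref{theor:3.6}. The constant factor that occurs there is $\pm1$, because $P$ and $\hat P$ have the
same volume.

For (c), let $m\in\Z^n$ have sum $l$. By Lemma \ref{lem:B.1},
\begin{equation}
\pi\ri\,m\cdot T^\circ m=-\big(\pi|\tau|+o(1)\big)\Big(\sum_jm_j^2-\frac{l^2}{n}\Big)
+\frac12\sum_{j<k}(m_j-m_k)^2\log W(x_j-x_k),
\end{equation}
where the error term is uniform in $m$. For $0\leq l<n$, the minimum of $\sum_jm_j^2-l^2/n$ is $l(n-l)/n$, and it is attained exactly at the indicator vectors of the
$l$-element sets $J$. These give the terms of \eqref{RS}, and the remaining terms have a sum of smaller order. In particular $\vartheta_0\to1$, and
\eqref{limit} follows.
\end{proof}

Complex conjugation of $\CP^{n-1}$ preserves $\xi$ and reverses the symplectic form. Composing $R$ with it if necessary, one obtains an action-angle map that is
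a canonical transformation. The further limit $|\tau'|\to\infty$ of \eqref{limit} gives the III$_\b$ system.

\section{Conclusion and outlook}
\label{sec:5}

We have shown that the compactified RS systems with $0<y<\pi/n$ belong to a two-parameter family of integrable systems on one and the same symplectic
manifold $\CP^{n-1}$, and that action-angle duality acts on this family by interchanging the parameters. Along the way we proved the involutivity of the
Hamiltonians of \cite{BMMM,MM} for any number of particles. The global statements rest on one property of the Fourier--Mukai transform: it takes
definite sheaves on hyperbolic curves into definite sheaves on hyperbolic curves.

For larger couplings our results are less complete. Theorem \ref{theor:3.6} gives compact self-dual systems for generic parameters in the range
\eqref{range}, but we have not identified their phase spaces or proved that they are connected. For large moduli one expects $\CP^{n-1}$ in the type (i)
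cases of \cite{FG}, and the manifolds of \cite{FKl} in the type (ii) cases. The proof of Lemma \ref{lem:4.1} used that the curves have the maximal number of
ovals, which fails for general $y$. Singular points off the real locus then have to be examined, and they could obstruct global action variables.

It would be desirable to quantize the systems of Theorem \ref{theor:4.4}. Since their action variables fill the simplex \eqref{simplex} for all values of the
moduli, the Hilbert space should be the finite-dimensional one used in \cite{vDG}, and the duality map should become a unitary matrix depending on both moduli.
Other natural problems are to clarify the relation to the Hamiltonians of \cite{KS}, and to find analogues of type $\mathrm{BC}_n$ by considering sheaves that are
equivariant under $u\mapsto-u$.

\appendix

\section{A hyperbolic theta function}
\label{sec:A}

In this appendix we assume \eqref{range}. The complex bilinear form
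\begin{equation}
Q(u,u')=-\frac{u_1u_1'}{|\tau|}+\frac{nu_2u_2'}{|\tau'|}
\end{equation}
is positive definite on $V_+$. Put $\Lambda'=\langle\lambda_2,\lambda_3/n\rangle$. Poisson summation over $l$ shows that, up to a nowhere vanishing factor, the
functions \eqref{Theta} are the series
\begin{equation}
G(u)=\sum_{\mu\in\Lambda'}\tilde c_\mu\exp\big(-\pi Q(\mu,\mu)-2\pi Q(u,\mu)\big).
\label{Poisson}
\end{equation}
Here $\tilde c$ is the finite Fourier transform of $c$, regarded as a function on $\Lambda'/\Lambda_+\cong\Z_n$. The curve $C_0$ has $\tilde c_\mu=1$.

\begin{lemma}
\label{lem:A.1}
The curve $C_0$ is hyperbolic.
\end{lemma}
\begin{proof}
The lattice $\Lambda'$ is generated by $g_1=(0,1/n)$, $g_2=(\tau,(\varepsilon-1)/n)$ and $g_3=(-\tau,-\varepsilon/n)$, whose sum is zero. One checks that
$Q(f_j,g_i)\in\{0,\pm\ri\}$. For $\{i,j,k\}=\{1,2,3\}$, the numbers $s_i=-Q(g_j,g_k)$ are
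\begin{equation}
s_1=|\tau|-\frac{\varepsilon(1-\varepsilon)}{n|\tau'|},\qquad s_2=\frac{\varepsilon}{n|\tau'|},\qquad s_3=\frac{1-\varepsilon}{n|\tau'|},
\end{equation}
and they are positive by \eqref{range}. For $\mu=\sum_ik_ig_i$ put $m=(k_2-k_3,k_3-k_1,k_1-k_2)$. Then $Q(\mu,\mu)=\sum_is_im_i^2$, and
\begin{equation}
G(u)=\sum_{m_1+m_2+m_3=0}\ \prod_{i=1}^3q_i^{m_i^2}t_i^{m_i},\qquad q_i=e^{-\pi s_i},
\label{triple}
\end{equation}
where $t_3/t_2=\exp(-2\pi Q(u,g_1))$, and cyclically. For $u$ over $\Omega$ the arguments of these three ratios lie in $(-\pi,\pi)$ and add up to zero. Thus
$t_1,t_2,t_3$ lie in an open half-plane bounded by a line through $0$.

By Jacobi's triple product, \eqref{triple} is the locally uniform limit, as $N\to\infty$, of positive multiples of $(t_1t_2t_3)^{-N}e_{3N}$. Here $e_{3N}$ is the
elementary symmetric polynomial of degree $3N$ in the $6N$ variables $q_i^{2j-1}t_i$, $-N<j\leq N$. By the Gauss--Lucas theorem, an elementary symmetric polynomial
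does not vanish if its variables lie in such a half-plane. Hurwitz's theorem completes the proof.
\end{proof}

\begin{lemma}
\label{lem:A.2}
A real curve that is algebraically equivalent to $C_0$ and does not meet $V_+/\Lambda_+$ can be moved into $|\cL|$ by a translation from $V_+$.
\end{lemma}
\begin{proof}
The curve is a translate of a member of $|\cL|$. By \eqref{Poisson}, it is the divisor of a $\Lambda_-$-periodic function $G$ with
\begin{equation}
G(u+\lambda)=\chi(\lambda)\exp\big(\pi Q(\lambda,\lambda)+2\pi Q(u,\lambda)\big)G(u),\qquad\lambda\in\Lambda_+,
\end{equation}
for some character $\chi\colon\Lambda_+\to\C^*$. It belongs to $|\cL|$ if $\chi=1$. The quotient $\overline{G(\sigma u)}/G(u)$ has no zeros or poles, and its logarithmic
differential descends to $S$. Hence it is a constant times the exponential of a linear form. This form is imaginary on $V_-$ by periodicity, and thus real on $V_+$. Since the
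quotient has modulus one on $V_+$, it is constant. We may therefore take $G$ to be real on $V_+$. As it has no zero there, $\chi$ is positive. Translation by $u_0\in V_+$
multiplies $\chi$ by $\exp(2\pi Q(u_0,\cdot))$, so we can achieve $\chi=1$.
\end{proof}

\section{Degeneration of the curves}
\label{sec:B}

Here we fix $\tau'$ and $0<y<\pi/n$, and let $|\tau|\to\infty$. We use the results of Section \ref{sec:4} that precede the computation of $M$.

Take real numbers $b_1<\dots<b_n<b_{n+1}=b_1+1$ with $b_1+\dots+b_n=0$. Choose $c$ so that the part $k=0$ of \eqref{Theta} is
$\prod_j\vartheta(u_2-b_j|\tau')$, where $\vartheta(u|\tau')=\sum_l\e(l^2\tau'/2+lu)$. Equally spaced $b_j$ give $C_0$. We write $u=v_3+(\ri t,r+\frac12)$ as in
Section \ref{sec:4}, now with complex $t$ and $r$. The equation of the curve becomes
\begin{equation}
\sum_{k\in\Z}e^{-\pi|\tau|k^2-2\pi kt}\,g(r+k\eta)=0,\qquad g(r)=\prod_{j=1}^n\ws\big(\pi(r-b_j)\big).
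\label{degenerate}
\end{equation}

\begin{lemma}
\label{lem:B.1}
We have $M\to\pi-ny$. On compact subsets of the domain $b_{j+1}-b_j>\eta$ $(\forall j)$ the curve \eqref{degenerate} is smooth and hyperbolic for large $|\tau|$.
Uniformly on such subsets, $I_j\to\pi(b_{j+1}-b_j)-y$ and
\begin{equation}
(T\beta)_j=\tau\beta_j-\frac{\ri}{2\pi}\sum_{k\neq j}(\beta_j-\beta_k)\log W\big(\pi(b_j-b_k)\big)+o(1)
\label{Tlimit}
\end{equation}
for every unit vector $\beta\in\R^n$ with zero sum.
\end{lemma}
\begin{proof}
By periodicity we may suppose that $|\mathrm{Re}\,t|\leq|\tau|/2$ and that $r$ is bounded. Up to exponentially small terms, \eqref{degenerate} then reads
\begin{equation}
g(r)+p_+g(r+\eta)+p_-g(r-\eta)=0,\qquad p_\pm=e^{-\pi|\tau|\mp2\pi t},
\end{equation}
where $|p_\pm|\leq1$ and $p_+p_-\to0$. At a singular point, this equation and its $t$-derivative would force all three terms to be small. Then $r$ is near a zero of $g$, where
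$g(r\pm\eta)\neq0$. Hence $p_\pm$ are small, and the $r$-derivative does not vanish. So the curve is smooth. It is hyperbolic because it is joined to $C_0$ through smooth real curves.

For $|\mathrm{Re}\,t|\leq|\tau|/4$ the curve consists of $n$ cylinders, on which $r-b_j$ and its derivatives are exponentially small. The $j$-th cylinder has $A_j$ as its core. Thus
$a_j-b_j$ is exponentially small together with its derivatives, if the additive constants are suitably chosen. This requires only that the $b_j$ be distinct. At $C_0$ all $I_j$ equal $M/n$,
by the invariance under $\lambda_3/n$. Along any segment of hyperbolic curves that starts from the equally spaced configuration we therefore have
\begin{equation}
I_j=\frac{M-\pi}{n}+\pi(b_{j+1}-b_j)+o(1).
\label{Ilimit}
\end{equation}

For $|\tau|/4\leq\mathrm{Re}\,t\leq3|\tau|/4$ the terms $k=0,-1$ dominate, and the curve is given by
\begin{equation}
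e^{2\pi t-\pi|\tau|}=-\frac{g(r)}{g(r-\eta)}
\label{middle}
\end{equation}
with an exponentially small relative error. Suppose that one gap $b_{j+1}-b_j$ is slightly smaller than $\eta$, while the others are larger than $\eta$. Then \eqref{middle} has a real branch
over $b_j<r<b_{j+1}$ on which $\mathrm{Re}\,t$ attains an interior maximum. The maximum persists for large $|\tau|$, and the tangent there is parallel to $\lambda_3$. By the proof of
Lemma \ref{lem:4.1}, such a curve is not hyperbolic. On the segment leading to this configuration, the first singular curve thus occurs at $\min_j(b_{j+1}-b_j)=\eta+o(1)$. There
$\min_jI_j=0$, so \eqref{Ilimit} gives $M\to\pi-ny$. The limit of $I_j$ follows.

Finally we evaluate \eqref{Tda} for the variation $\delta b=\beta$. The part $|t|\leq|\tau|/4$ of $B_j$ contributes $\tau\beta_j/2$. On the remaining part $r$ runs from near $b_j$ to near
$b_j+\eta$, and \eqref{middle} gives
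\begin{equation}
\psi=-\ri\,\delta t\,dr=\frac{\ri}{2\pi}\sum_{k=1}^n\beta_k\,d\log\bigg|\frac{\ws(\pi(r-b_k))}{\ws(\pi(r-\eta-b_k))}\bigg| .
\end{equation}
For $k\neq j$ the increment of the logarithm is $\log W(\pi(b_j-b_k))$. By \eqref{middle}, the sum of all $n$ increments is the increment $\pi|\tau|$ of $2\pi t$. This determines the term $k=j$.
All errors are exponentially small, so we arrive at \eqref{Tlimit}.
\end{proof}

\end{document}
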